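\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Exm}[Def]{Example}
\theoremstyle{plain}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}

\title{Neukirch--Uchida theorems for Sylow subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a global field is determined by a single Sylow subgroup of its absolute Galois group, together with the intersection of that subgroup with the commutator subgroup. Any prime other than the characteristic may be used. The proof rests on an extension theorem for Hilbertian fields: an isomorphism of Sylow subgroups which respects conjugacy extends uniquely to the absolute Galois groups. For number fields, we also show that an abstract isomorphism of Sylow subgroups is induced by an automorphism of $\overline{\Q}$ as soon as it pulls back two anticyclotomic characters to characters defined over some number field.
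\end{abstract}

\section{Introduction}

Birational anabelian geometry asks how much of a field $K$ can be read from its absolute Galois group $G_K$. For global fields the answer is everything, by the theorems of Neukirch and Uchida \cite{Neu,U76,U77}. Pop extended this to all infinite finitely generated fields \cite{Pop94,Pop00}.

Much later work concerns the parts of $G_K$ that are really needed. For a number field, a solvable quotient of small derived length suffices \cite{ST}, while the abelianization does not \cite{On,AS}. Less is known about subgroups. The Sylow subgroups were described by Labute for $p$-adic fields \cite{Lab}, and were studied by Bary-Soroker, Jarden and Neftin for $\Q$ \cite{BJN}.

Pop asked whether the Sylow subgroups of $G_K$, for all primes together, determine the number field $K$. Lubotzky and Neftin \cite{LN} showed that they do not. They call $K$ and $L$ \emph{Sylow-conjugate} if for every prime the Sylow subgroups of $G_K$ and $G_L$ are conjugate in $G_\Q$, and they construct non-isomorphic pairs of this kind. Two questions remain. What must be added to a Sylow subgroup in order to recover the field? Which isomorphisms between Sylow subgroups come from conjugation in $G_\Q$?

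In this article we answer the first question and give necessary and sufficient conditions for the second. One prime $\ell$ is enough, and the only datum to be added to a Sylow $\ell$-subgroup $P$ is its \emph{focal subgroup} $P\cap[G_K,G_K]$. We may even replace $P$ by any of its open subgroups.

Say that an isomorphism $\varphi:P\to Q$, between subgroups of $G_K$ and $G_L$, \emph{preserves fusion} if $x,y\in P$ are conjugate in $G_K$ exactly when $\varphi(x),\varphi(y)$ are conjugate in $G_L$. Our main theorem is the following.

\begin{Thm}\label{Thm:Main}
Let $K$ and $L$ be global fields of characteristic different from $\ell$. Let $P$ and $Q$ be open subgroups of Sylow $\ell$-subgroups of $G_K$ and $G_L$. For an isomorphism $\varphi:P\to Q$ the following are equivalent.
\begin{enumerate}
\item[(1)] $\varphi$ is induced by a field isomorphism $\overline K\to\overline L$ carrying $K$ onto $L$.
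\item[(2)] $\varphi$ preserves fusion.
\item[(3)] $\varphi(P\cap[G_K,G_K])=Q\cap[G_L,G_L]$.
\item[(4)] $\varphi(P\cap G_K^\ell[G_K,G_K])=Q\cap G_L^\ell[G_L,G_L]$.
\end{enumerate}
The field isomorphism in \emph{(1)} is unique.
\end{Thm}

Thus $K$ is determined by the pro-$\ell$ group $P$ and the image of $H^1(G_K,\F_\ell)$ in $H^1(P,\F_\ell)$. For example, a number field is determined by a Sylow $2$-subgroup together with the restrictions to it of the quadratic characters of $G_K$.

The passage from fusion to the whole Galois group holds much more generally, and $\ell$ may then equal the characteristic.

\begin{Thm}\label{Thm:Hilb}
Let $K$ and $L$ be Hilbertian fields and $\ell$ any prime. Let $P$ and $Q$ be open subgroups of Sylow $\ell$-subgroups of $G_K$ and $G_L$. Every isomorphism $P\to Q$ which preserves fusion extends uniquely to an isomorphism $G_K\to G_L$. If such an isomorphism exists and $K,L$ are finitely generated, then their perfect closures are isomorphic.
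\end{Thm}

The case $K=L=\Q$ of Theorem \ref{Thm:Main} gives a converse to the construction of Lubotzky and Neftin.

\begin{Cor}\label{Cor:LN}
Two number fields $K,L\subset\overline\Q$ are Sylow-conjugate if and only if, for every $\ell$, there is an isomorphism between Sylow $\ell$-subgroups of $G_K$ and $G_L$ which matches the subgroups fixing all roots of unity. In that case $K$ and $L$ have the same degree and the same Galois closure.
\end{Cor}

Using transcendence theory, the extra datum can be cut down to two characters. We do not even need to know what their pullbacks are.

\begin{Thm}\label{Thm:Anti}
Let $P$ and $Q$ be open subgroups of Sylow $\ell$-subgroups of $G_\Q$, and let $\varphi:P\to Q$ be an isomorphism. Let $M_1\neq M_2$ be imaginary quadratic fields, with anticyclotomic characters $\psi_i:G_{M_i}\to\Z_\ell$. Then $\varphi$ is conjugation by an element of $G_\Q$ if and only if there are a number field $K$ and homomorphisms $\theta_1,\theta_2:G_K\to\Z_\ell$ such that $\psi_i\circ\varphi=\theta_i$ on an open subgroup of $P$.
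\end{Thm}

We do not prove that every isomorphism $P\to Q$ satisfies this condition. So it remains open whether number fields with abstractly isomorphic Sylow subgroups are Sylow-conjugate. By Theorem \ref{Thm:Anti}, an isomorphism which is not a conjugation would send the anticyclotomic character of every imaginary quadratic field, with at most one exception, to a character defined over no number field.

Several ingredients are classical. The recognition of decomposition groups through the Brauer group is Neukirch's argument \cite{Neu}. Embedding problems with group ring kernel, and the covering of a group by finitely many equalizers, are used by Uchida \cite{U76}; see also \cite[\S12.2]{NSW}. Our transfer computation is modelled on Higman's focal subgroup theorem \cite{Hig}. The use of the six exponentials theorem for $\ell$-adic characters goes back to Serre \cite{SeA}.

Compatibility with the cyclotomic character appears as a criterion for being induced by a field embedding in work of Hoshi \cite{Ho}, and a recent preprint \cite{OA} removes that hypothesis. Both concern open homomorphisms between Galois groups of solvably closed extensions, and do not apply to pro-$\ell$ subgroups. The new step here is Theorem \ref{Thm:Ext}, which recovers the whole group, including its elements of order prime to $\ell$, from fusion at $\ell$.

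\subsection*{Outline of the paper}
Section \ref{sect:prelim} collects background on Sylow subgroups and global fields. In Section \ref{sect:wide} we define $\ell$-wide profinite groups, prove the extension theorem for them, and deduce Theorem \ref{Thm:Hilb}. Section \ref{sect:tame} studies the tame decomposition groups inside a Sylow subgroup. Theorem \ref{Thm:Main} and Corollary \ref{Cor:LN} are proved in Section \ref{sect:equiv}, and Theorem \ref{Thm:Anti} in Section \ref{sect:anti}.

\subsection*{Notation and conventions}
The prime $\ell$ is fixed, and ``Sylow'' refers to $\ell$. Subgroups of profinite groups are closed and homomorphisms are continuous. A pro-$\ell$ element is one generating a pro-$\ell$ group. We regard $\Z_\ell$ as a direct factor of $\widehat\Z$.

We write $\overline K$ for a separable closure of $K$, and $\chi:G_K\to\Z_\ell^\times$ for the $\ell$-adic cyclotomic character. If $K$ is global and $w$ is a place of $\overline K$, then $D_w$ and $I_w$ are its decomposition and inertia groups in $G_K$. A place or prime is \emph{tame} if it is non-archimedean with residue characteristic different from $\ell$. For an open normal subgroup $N$ of $G_K$, ``unramified in $N$'' means unramified in the fixed field of $N$.

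\section{Preliminaries on Sylow subgroups and global fields}\label{sect:prelim}

\subsection{Virtually Sylow subgroups}

\begin{Def}
A subgroup $P$ of a profinite group $G$ is \emph{virtually Sylow} if it is open in a Sylow subgroup. An open normal subgroup $N$ of $G$ is \emph{small} for $P$ if $P\cap N$ is a Sylow subgroup of $N$.
\end{Def}

A Sylow subgroup meets each normal subgroup in a Sylow subgroup. So a pro-$\ell$ subgroup is virtually Sylow if and only if some $N$ is small for it, and then every open normal subgroup of $G$ contained in $N$ is small too. In particular, the notion does not change when $G$ is replaced by an open subgroup containing $P$.

\begin{Lem}\label{Lem:small}
Let $N$ be small for a virtually Sylow subgroup $P$.
\begin{enumerate}
\item[(a)] If $P\cap N\subseteq R\subseteq P$, then $R$ is a Sylow subgroup of $RN$, and every pro-$\ell$ subgroup of $RN$ is conjugate into $R$ by an element of $N$.
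\item[(b)] A homomorphism from $N$ to an abelian pro-$\ell$ group has the same image as its restriction to $P\cap N$, and is determined by that restriction. The same holds for $RN$ and $R$.
\end{enumerate}
\end{Lem}

\begin{proof}
The index $[RN:R]=[N:P\cap N]$ is prime to $\ell$. By Sylow's theorem a pro-$\ell$ subgroup is conjugated into $R$ by some product $rn$, and hence by $n$. This proves (a). Part (b) holds because a Sylow subgroup surjects onto every pro-$\ell$ quotient.
\end{proof}

\subsection{Tame decomposition groups}

Let $K$ be a global field and $w$ a tame place of $\overline K$, over a prime of norm $q$. Let $\deg:D_w\to\widehat\Z$ be the homomorphism with kernel $I_w$ which sends Frobenius to $1$. It maps pro-$\ell$ elements into $\Z_\ell$. A pro-$\ell$ subgroup of $D_w$ meets wild inertia trivially, so the structure of the tame quotient gives the following facts.
\begin{enumerate}
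\item[T1.] A Sylow subgroup $D$ of $D_w$ has $D\cap I_w\cong\Z_\ell$ and $\deg(D)=\Z_\ell$. Hence $D\cong\Z_\ell\rtimes\Z_\ell$.
\item[T2.] Every pro-$\ell$ subgroup $C$ of $D_w$ acts on $C\cap I_w$ through $\chi$.
\item[T3.] We have $\chi(z)=q^{\deg z}$ on $D_w$, and $a\mapsto q^a$ is injective on $\Z_\ell\subset\widehat\Z$.
\end{enumerate}

\begin{Lem}\label{Lem:compare}
Let $z_1,z_2\in G_K$ be pro-$\ell$ elements lying in decomposition groups above the same tame prime $\p$, with $\chi(z_1)=\chi(z_2)$. If $\p$ is unramified in $N$, then $z_1$ and $z_2$ are conjugate in $G_K/N$.
\end{Lem}

\begin{proof}
By T3 the two elements have the same degree. Their images are therefore the same power of two conjugate Frobenius elements.
\end{proof}

\subsection{Results from the literature}

Besides Chebotarev's theorem and class field theory, we use the following.

\begin{Thm}[Neukirch, Uchida, Pop]\label{Thm:NU}
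If $K$ and $L$ are global fields, every isomorphism $G_K\to G_L$ is induced by a unique isomorphism $\overline K\to\overline L$ carrying $K$ onto $L$ \emph{\cite{Neu,U76,U77}}. Infinite finitely generated fields with isomorphic absolute Galois groups have isomorphic perfect closures \emph{\cite{Pop94,Pop00}}.
\end{Thm}

\begin{Thm}[F.~K.~Schmidt, Neukirch; {\cite[12.1.3, 12.1.9]{NSW}}]\label{Thm:local}
For a global field $K$, the decomposition groups of distinct non-archimedean places of $\overline K$ intersect trivially. A subgroup of $G_\Q$ isomorphic to the absolute Galois group of a finite extension of $\Q_p$ lies in a decomposition group above $p$.
\end{Thm}

\begin{Thm}[Grunwald, Wang; {\cite[Chapter X, Theorem 5]{AT}}]\label{Thm:GW}
Characters of finite order of the local Galois groups at finitely many primes of a global field $K$ are the restrictions of one character of finite order of $G_K$. If they are killed by the prime $\ell$, the global character can be chosen to be killed by $\ell$.
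\end{Thm}

\begin{Thm}[Ikeda; {\cite[Proposition 16.4.5]{FJ}}]\label{Thm:Ikeda}
Let $K$ be Hilbertian, let $G_K\to\Gamma$ be a finite quotient, and let $V$ be a finite $\Gamma$-module. Then $G_K\to\Gamma$ lifts to a surjection $G_K\to V\rtimes\Gamma$.
\end{Thm}

Recall that infinite finitely generated fields, and in particular global fields, are Hilbertian.

\section{Fusion and \texorpdfstring{$\ell$}{l}-wide groups}\label{sect:wide}

\subsection{Wide groups}

For an open normal subgroup $N$ of a profinite group $G$, put
\[A_N=N/N^\ell[N,N].\]
This is a profinite $\F_\ell[G/N]$-module, which we write additively.

\begin{Def}
The group $G$ is \emph{$\ell$-wide} if, for every open normal subgroup $N$ and every $n$, the module $A_N$ surjects onto $\F_\ell[G/N]^n$.
\end{Def}

\begin{Exm}\label{Exm:wide}
The absolute Galois group of a Hilbertian field is $\ell$-wide for every $\ell$. Apply Theorem \ref{Thm:Ikeda} with $V=\F_\ell[G/N]^n$ and restrict the resulting surjection to $N$.
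\end{Exm}

\begin{Lem}\label{Lem:faithful}
If $G$ is $\ell$-wide and $\gamma\in G/N$ fixes an open subgroup of $A_N$ pointwise, then $\gamma=1$.
\end{Lem}

\begin{proof}
If $\gamma\ne1$, its fixed space in $\F_\ell[G/N]^n$ has index at least $\ell^n$. So its fixed space in $A_N$ has index at least $\ell^n$ for every $n$.
\end{proof}

The rest of this section is devoted to the following extension theorem. No assumption is made on the group $H$.

\begin{Thm}\label{Thm:Ext}
Let $P$ be a virtually Sylow subgroup of a profinite group $H$, and let $G$ be $\ell$-wide. Let $\varphi:P\to G$ be a homomorphism such that $\varphi(P)$ is virtually Sylow in $G$. Suppose that elements of $P$ which are conjugate in $H$ have images which are conjugate in $G$. Then $\varphi$ extends uniquely to a homomorphism $H\to G$.
\end{Thm}

Fix an open normal subgroup $N$ of $G$ which is small for $\varphi(P)$. Put $\Gamma=G/N$ and $R=\varphi^{-1}(N)$, and let
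\[\pi:R\xrightarrow{\ \varphi\ }N\longrightarrow A_N\]
be the composite. It is surjective by Lemma \ref{Lem:small}(b). The hypothesis on conjugacy gives
\begin{equation}\label{eqn:orbit}
\pi(y)\in\Gamma\cdot\pi(x)\quad\text{whenever $x,y\in R$ are conjugate in $H$.}
\end{equation}
We first extend $\pi$ to an open subgroup of $H$. We then let $H$ act on this extension by conjugation.

\subsection{Extending \texorpdfstring{$\pi$}{pi} by transfer}

Each finite quotient of $\pi$ extends to some open subgroup of $H$ by continuity. The content of the next proposition is that one open subgroup serves for all of them.

\begin{Prop}\label{Prop:transfer}
There is an open normal subgroup $M$ of $H$, small for $P$ and with $P\cap M\subseteq R$, such that $\pi$ extends to a homomorphism $RM\to A_N$.
\end{Prop}

\begin{proof}
Choose a surjection of $\Gamma$-modules $\lambda:A_N\to\F_\ell[\Gamma]$. Call $x\in R$ \emph{free} if $\lambda\pi(x)$ has trivial stabilizer in $\Gamma$. The free elements form a union of cosets of $\ker(\lambda\pi)$, and their images include the standard basis of $\F_\ell[\Gamma]$. Hence they generate $R$.

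Choose $M$ small for $P$ with $P\cap M\subseteq\ker(\lambda\pi)$, and put $U=RM$. Since $U/M=R/(P\cap M)$, the map $\lambda\pi$ extends to a homomorphism on $U$. Suppose that $x\in R$ is free and that $y\in R$ is conjugate to $x$ in $U$. Then $\lambda\pi(y)=\lambda\pi(x)$. By \eqref{eqn:orbit} we also have $\pi(y)=\gamma\pi(x)$ for some $\gamma\in\Gamma$. This $\gamma$ fixes $\lambda\pi(x)$, so it is trivial. We have shown that
\begin{equation}\label{eqn:free}
\pi(y)=\pi(x)\quad\text{if $x$ is free and $y\in R$ is conjugate to $x$ in $U$.}
\end{equation}

Let $B$ be a finite quotient group of $A_N$, and let $\pi_B:R\to B$ be induced by $\pi$. Choose an open normal subgroup $M_1\subseteq M$ of $H$ with $R\cap M_1\subseteq\ker\pi_B$. Extend $\pi_B$ to $U_1=RM_1$ by making it trivial on $M_1$. By Lemma \ref{Lem:small}(a), $R$ is a Sylow subgroup of both $U_1$ and $U$. In particular $d=[U:U_1]$ is prime to $\ell$.

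Let $\tau:U\to B$ be the transfer of $\pi_B$ from $U_1$ to $U$. For $x\in R$ we have
\[\tau(x)=\sum_i\pi_B(t_i^{-1}x^{n_i}t_i),\]
where the cosets $t_iU_1$ represent the orbits of $x$ on $U/U_1$, and the $n_i$ are the lengths of these orbits. Each $n_i$ is a power of $\ell$. The pro-$\ell$ element $t_i^{-1}x^{n_i}t_i$ is conjugate in $U_1$ to some $y_i\in R$, so the $i$-th term is $\pi_B(y_i)$.

If $n_i>1$, then $\pi(x^{n_i})=0$ because $A_N$ has exponent $\ell$, and so $\pi(y_i)=0$ by \eqref{eqn:orbit}. If $n_i=1$ and $x$ is free, then $\pi(y_i)=\pi(x)$ by \eqref{eqn:free}. The number of indices with $n_i=1$ is congruent to $d$ modulo $\ell$. Therefore $\tau(x)=d\,\pi_B(x)$ for all free $x$, and hence for all $x\in R$.

Thus $d^{-1}\tau$ extends $\pi_B$ to $U$. By Lemma \ref{Lem:small}(b) this extension is unique. The extensions are therefore compatible as $B$ varies, and their inverse limit extends $\pi$.
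\end{proof}

\subsection{Recovering the whole group}

\begin{proof}[Proof of Theorem \ref{Thm:Ext}]
Let $\alpha:M\to A_N$ be the restriction of the homomorphism given by Proposition \ref{Prop:transfer}. Since $\pi$ is surjective, $\alpha$ maps open subgroups of $M$ onto open subgroups of $A_N$.

Fix $h\in H$. We claim that $\alpha(hmh^{-1})\in\Gamma\cdot\alpha(m)$ for every $m\in M$. Replacing $m$ by its pro-$\ell$ part changes neither side. Then $m$ and $hmh^{-1}$ are conjugate in $M$ to elements of $P\cap M$. These two elements are conjugate in $H$, so the claim follows from \eqref{eqn:orbit}.

It follows that $M$ is the union of the finitely many closed subgroups
\[M_\gamma=\{m\in M:\ \alpha(hmh^{-1})=\gamma\,\alpha(m)\},\qquad\gamma\in\Gamma.\]
One of them has non-empty interior and so is open. If $M_\gamma$ and $M_\delta$ are both open, then $\gamma^{-1}\delta$ fixes the open subgroup $\alpha(M_\gamma\cap M_\delta)$ pointwise, and $\gamma=\delta$ by Lemma \ref{Lem:faithful}. So there is a unique $\rho_N(h)\in\Gamma$ such that
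\begin{equation}\label{eqn:rho}
\alpha(hmh^{-1})=\rho_N(h)\,\alpha(m)\quad\text{for all $m$ sufficiently close to $1$.}
\end{equation}
Uniqueness shows that $\rho_N:H\to G/N$ is a homomorphism. It is trivial on $M$, so it is continuous.

Let $h\in P$. The homomorphisms $m\mapsto\alpha(hmh^{-1})$ and $m\mapsto\varphi(h)\alpha(m)$ agree on $P\cap M$, and hence on $M$ by Lemma \ref{Lem:small}(b). Thus $\rho_N(h)=\varphi(h)N$.

Now let $N'\subseteq N$ be another open normal subgroup of $G$, with corresponding map $\alpha':M'\to A_{N'}$. The natural map $j:A_{N'}\to A_N$ is $G$-equivariant. The maps $j\alpha'$ and $\alpha$ agree on $P\cap M\cap M'$, and hence on $M\cap M'$. By \eqref{eqn:rho}, $\rho_{N'}$ reduces to $\rho_N$. The inverse limit of the $\rho_N$ is a homomorphism $H\to G$ extending $\varphi$.

Finally, let $\Phi$ be any extension of $\varphi$. On $M\cap\Phi^{-1}(N)$ the map $\alpha$ is the composite of $\Phi$ with $N\to A_N$, again by Lemma \ref{Lem:small}(b). So \eqref{eqn:rho} gives $\Phi(h)N=\rho_N(h)$ for every $h$ and every small $N$. This proves uniqueness.
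\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Hilb}]
By Example \ref{Exm:wide} and Theorem \ref{Thm:Ext}, the given isomorphism and its inverse extend uniquely to homomorphisms $G_K\to G_L$ and $G_L\to G_K$. The two composites extend the inclusions of $P$ and $Q$. They are therefore the identity maps, by uniqueness. The last assertion follows from Theorem \ref{Thm:NU}.
\end{proof}

\section{Structure of a Sylow subgroup at the tame places}\label{sect:tame}

In this section $K$ and $L$ are global fields of characteristic different from $\ell$, and $P$ is a virtually Sylow subgroup of $G_K$.

\subsection{Full places}

A decomposition group need not meet $P$ in a large subgroup. We work with those that do.

\begin{Def}
A tame place $w$ of $\overline K$ is \emph{full} if $P\cap D_w$ is a Sylow subgroup of $D_w$. An \emph{$\ell$-Frobenius} at a full place $w$ is an element of $P\cap D_w$ whose degree is $1\in\Z_\ell\subset\widehat\Z$.
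\end{Def}

Every full place has an $\ell$-Frobenius $f$, by T1. By T3, the value $\chi(f)$ depends only on the prime of $K$ below $w$.

\begin{Lem}\label{Lem:full}
Let $N$ be small for $P$ and let $x\in P$. Let $\p$ be a tame prime of $K$, unramified in $N$, whose Frobenius class in $G_K/N$ contains $xN$. Then there is a full place above $\p$ with an $\ell$-Frobenius in $x(P\cap N)$.
\end{Lem}

\begin{proof}
Choose $w$ above $\p$ with Frobenius $xN$. Then $D_w\subseteq PN$. By Lemma \ref{Lem:small}(a), some $n\in N$ conjugates a Sylow subgroup of $D_w$ into $P$. The place $nw$ is full, and its Frobenius is still $xN$. Since $xN$ has $\ell$-power order, every $\ell$-Frobenius at $nw$ has image $xN$.
\end{proof}

Chebotarev's theorem supplies infinitely many such $\p$ for each $x$ and $N$. In particular the $\ell$-Frobenius elements are dense in $P$. Note also that two elements of $P$ which are conjugate in $G_K$ can be approximated using the same prime $\p$.

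\subsection{Transporting decomposition groups}

The next lemma is Neukirch's argument, applied to a pro-$\ell$ group.

\begin{Lem}\label{Lem:torus}
A subgroup $D\cong\Z_\ell\rtimes\Z_\ell$ of $G_L$ lies in the decomposition group of a tame place.
\end{Lem}

\begin{proof}
The group $D$ is torsion-free and generated by two elements, and $H^2(D,\F_\ell)\ne0$. Each of its subgroups is trivial, isomorphic to $\Z_\ell$, or open. Its fixed field $E$ contains $\mu_\ell$, so $E$ has a Brauer class of order $\ell$.

This class is defined over a finite extension of $L$ inside $E$. Over each larger finite extension inside $E$, it is locally non-trivial at a finite non-empty set of places. These sets form an inverse system, whose limit is non-empty. We obtain a place $v$ of $\overline L$ with $H^2(D\cap D_v,\F_\ell)\ne0$. So $D\cap D_v$ is open in $D$, and $v$ is non-archimedean. For $g\in D$, the intersection $D_v\cap D_{gv}$ contains an open subgroup of $D$, so $gv=v$ by Theorem \ref{Thm:local}. Thus $D\subseteq D_v$.

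Suppose that $v$ lies above $\ell$. Then $D$ is the absolute Galois group of an algebraic extension $E_v$ of $\Q_\ell(\mu_\ell)$. Since $H^2(D,\F_\ell)\ne0$, the degree of $E_v$ is not divisible by $\ell^\infty$. So $E_v$ has degree prime to $\ell$ over some finite extension $k$ of $\Q_\ell(\mu_\ell)$. Then $H^1(G_k,\F_\ell)$ injects into $H^1(D,\F_\ell)$. The first space has dimension $[k:\Q_\ell]+2$, and the second has dimension at most $2$. This is a contradiction.
\end{proof}

\begin{Prop}\label{Prop:transport}
Let $\varphi:P\to G_L$ be an injective homomorphism. For each full place $w$ there is a unique tame place $w'$ of $\overline L$ with
\[\varphi(P\cap D_w)\subseteq D_{w'},\qquad \varphi(P\cap I_w)\subseteq I_{w'}.\]
Moreover $\chi\circ\varphi=\chi$ on $P$.
\end{Prop}

\begin{proof}
Put $D=P\cap D_w$. The first inclusion follows from T1 and Lemma \ref{Lem:torus}, and uniqueness follows from Theorem \ref{Thm:local}. By T2 and T3, $[D,D]$ is open in $P\cap I_w$. The map $\deg\circ\varphi:D\to\widehat\Z$ has torsion-free abelian target, so it kills $P\cap I_w$. This is the second inclusion.

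An element $x\in D$ acts on $P\cap I_w\cong\Z_\ell$ by $\chi(x)$. By T2, $\varphi(x)$ acts on the image of this group by $\chi(\varphi(x))$. So $\chi\circ\varphi=\chi$ on $D$. The equality holds on $P$ because the $\ell$-Frobenius elements are dense.
\end{proof}

The proposition does not say that two full places above one prime of $K$ are sent to places above one prime of $L$. The hypotheses of our theorems are used to establish exactly this point.

\section{Equivalence of the four conditions}\label{sect:equiv}

We treat conditions (3) and (4) together. Let $X_K$ be the maximal abelian pro-$\ell$ quotient of $G_K$ in the case of (3), and the maximal abelian quotient of exponent $\ell$ in the case of (4). Since $P$ and $Q$ are pro-$\ell$ groups, either condition says that $\varphi$ induces an isomorphism $\overline\varphi$ from the image of $P$ in $X_K$ onto the image of $Q$ in $X_L$.

For a tame prime $\p$ of $K$, let $T_\p\subseteq X_K$ be the image of an inertia group above $\p$. It is a finite cyclic $\ell$-group.

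\begin{Lem}\label{Lem:inertia}
If the norm of $\p$ is congruent to $1$ modulo $\ell$, then $T_\p\neq1$. If $\p\ne\q$ are tame primes, then $T_\p\cap T_\q=1$.
\end{Lem}

\begin{proof}
Under the first hypothesis $K_\p$ has a ramified character of order $\ell$. It extends to a global character of order $\ell$ by Theorem \ref{Thm:GW}.

For the second statement let $1\ne t\in T_\p$, and choose a character $\xi$ of $X_K$ which is non-trivial on $t$. Theorem \ref{Thm:GW} gives a global character which agrees with $\xi$ at $\p$ and is trivial at $\q$. In the case of (4) we take it to be killed by $\ell$. Its $\ell$-primary part is a character of $X_K$ which kills $T_\q$ but not $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
Condition (1) clearly implies the others. Theorems \ref{Thm:Hilb} and \ref{Thm:NU} show that (2) implies (1), and they give the uniqueness. It remains to deduce (2) from (3) or (4).

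Let $\Sigma$ be the set of primes of $K$ which have norm congruent to $1$ modulo $\ell$ and lie below a full place. Let $w$ be a full place above $\p\in\Sigma$, and let $\p'$ be the prime of $L$ below the place $w'$ of Proposition \ref{Prop:transport}. The group $P\cap I_w$ is a Sylow subgroup of $I_w$, so it maps onto $T_\p$. Hence
\[1\ne\overline\varphi(T_\p)\subseteq T_{\p'}.\]
By Lemma \ref{Lem:inertia} for $L$, the prime $\p'$ depends only on $\p$. The map $\p\mapsto\p'$ is injective on $\Sigma$. Indeed, any two non-trivial subgroups of the cyclic $\ell$-group $T_{\p'}$ intersect non-trivially, while distinct groups $T_\p$ do not.

Let $x,y\in P$ be conjugate in $G_K$, and let $N'$ be an open normal subgroup of $G_L$. Choose $N\subseteq G_{K(\mu_\ell)}$ small for $P$ with $\varphi(P\cap N)\subseteq N'$. There are infinitely many tame primes $\p$, unramified in $N$, whose Frobenius class contains $xN$ and $yN$. They belong to $\Sigma$, by Lemma \ref{Lem:full} and because $x$ acts trivially on $\mu_\ell$. By the injectivity just proved, we may choose $\p$ so that $\p'$ is unramified in $N'$.

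Lemma \ref{Lem:full} gives $\ell$-Frobenius elements $f_1\in x(P\cap N)$ and $f_2\in y(P\cap N)$ at full places above $\p$. Both $\varphi(f_1)$ and $\varphi(f_2)$ lie in decomposition groups above $\p'$, and
\[\chi(\varphi(f_1))=\chi(f_1)=\chi(f_2)=\chi(\varphi(f_2)).\]
By Lemma \ref{Lem:compare} they are conjugate in $G_L/N'$. Their images there are those of $\varphi(x)$ and $\varphi(y)$. As $N'$ is arbitrary, $\varphi(x)$ and $\varphi(y)$ are conjugate in $G_L$ by compactness. The same argument applies to $\varphi^{-1}$, so $\varphi$ preserves fusion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:LN}]
Sylow subgroups of $G_K$ and $G_L$ are virtually Sylow in $G_\Q$. By the Kronecker--Weber theorem, $[G_\Q,G_\Q]$ is the subgroup fixing all roots of unity. So the first assertion is the equivalence of (1) and (3) in Theorem \ref{Thm:Main}, with both base fields equal to $\Q$. Sylow-conjugate fields have the same degree and Galois closure by \cite[\S2]{LN}.
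\end{proof}

\section{Anticyclotomic characters}\label{sect:anti}

\subsection{Separating primes by three characters}

Fix an embedding $\overline\Q\subset\overline\Q_\ell$, and let $\log$ be the $\ell$-adic logarithm. On $\ell$-adic units it vanishes exactly at the roots of unity. We use the $\ell$-adic six exponentials theorem of Lang and Serre \cite{SeD}.

\begin{Thm}\label{Thm:six}
Consider a $2\times3$ matrix whose entries are logarithms of algebraic $\ell$-adic units. If its rows are linearly independent over $\Q$, and so are its columns, then it has rank $2$.
\end{Thm}

Let $M_i$ and $\psi_i$ be as in Theorem \ref{Thm:Anti}, and let $h_i$ be the class number of $M_i$. The character $\psi_i$ is unramified outside $\ell$. By class field theory there is $c_i\in\overline\Q_\ell^\times$ such that its value on the Frobenius of a tame prime $\q$ of $M_i$ is
\[c_i\log(\varpi/\overline\varpi),\qquad\text{where }(\varpi)=\q^{h_i}.\]
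This value vanishes unless $\q$ is split over $\Q$. Put $M=M_1M_2$ and
\[\Xi=(\log\chi,\psi_1,\psi_2):G_M\longrightarrow\Q_\ell^3.\]
The Galois group of $M/\Q$ acts on the three coordinates through three different characters. So the coordinates are linearly independent, and $\Xi$ has open image. By Lemma \ref{Lem:small}(b), so does its restriction to any virtually Sylow subgroup of $G_M$.

\begin{Lem}\label{Lem:separate}
Let $z_1,z_2\in G_M$ be pro-$\ell$ elements lying in decomposition groups above rational primes $q_1,q_2\neq\ell$. Suppose that $\Xi(z_1)=\Xi(z_2)$, and that the last two coordinates of this vector are non-zero. Then $q_1=q_2$.
\end{Lem}

\begin{proof}
The hypothesis forces each $q_j$ to split in $M_1$ and in $M_2$. Let $a_j\in\Z_\ell$ be the degree of $z_j$ over $\Q$. Then
\[\Xi(z_j)=a_j\,(\log q_j,\ c_1\log u_{j1},\ c_2\log u_{j2}),\qquad a_j\ne0,\]
where $u_{ji}\in M_i$ has the form $\varpi/\overline\varpi$ and is not a root of unity. Hence the matrix
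\[\begin{pmatrix}\log q_1&\log u_{11}&\log u_{12}\\ \log q_2&\log u_{21}&\log u_{22}\end{pmatrix}\]
has rank $1$.

Its columns are linearly independent over $\Q$. To see this, suppose that $q_1^{n_0}u_{11}^{n_1}u_{12}^{n_2}=1$. Taking complex absolute values gives $n_0=0$. Then $u_{11}^{n_1}$ lies in $M_1\cap M_2=\Q$ and has absolute value $1$. So $n_1=0$, and then $n_2=0$. If $q_1\neq q_2$, the first column shows that the rows are also linearly independent over $\Q$. This contradicts Theorem \ref{Thm:six}.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:Anti}}

The condition is clearly necessary. For the converse, it suffices to show that $\varphi$ agrees with a conjugation on an open subgroup of $P$. The two maps then agree on $P$, by the uniqueness in Theorem \ref{Thm:Ext} with $H=P$. So we may shrink $P$ and assume that $P\subseteq G_K$, that $Q\subseteq G_M$, and that $\psi_i\circ\varphi=\theta_i$ on $P$. Put
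\[\Theta=(\log\chi,\theta_1,\theta_2):G_K\longrightarrow\Q_\ell^3.\]
This homomorphism is unramified outside $\ell$. By Proposition \ref{Prop:transport} we have $\Theta=\Xi\circ\varphi$ on $P$.

\medskip
\emph{Step 1: $\varphi$ extends to a homomorphism $\Phi:G_K\to G_\Q$.}
Let $x,y\in P$ be conjugate in $G_K$, and let $N'$ be an open normal subgroup of $G_\Q$. Let $W\subset\Q_\ell^3$ be the union of
\begin{itemize}
\item the two planes on which the second or the third coordinate vanishes, and
\item the spans of the images under $\Xi$ of the decomposition groups of $G_M$ above the rational primes $q\neq\ell$ which ramify in $N'$.
\end{itemize}
There are finitely many spans of the second kind, and each has dimension at most one. So $W$ is closed and nowhere dense.

Choose an open normal subgroup $N$ of $G_K$, small for $P$, with $\varphi(P\cap N)\subseteq N'$. Since $\Theta(P\cap N)$ is open, there is $x'\in x(P\cap N)$ with $\Theta(x')\notin W$. Choose an open normal subgroup $N_1\subseteq N$ of $G_K$ with $\Theta(x'N_1)\cap W=\emptyset$. Let $\p$ be a tame prime of $K$, unramified in $N_1$, whose Frobenius class contains $x'N_1$.

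The Frobenius class of $\p$ in $G_K/N$ contains $xN$ and $yN$. Lemma \ref{Lem:full} gives $\ell$-Frobenius elements $f_1\in x(P\cap N)$ and $f_2\in y(P\cap N)$ above $\p$. Both $\Theta(f_1)$ and $\Theta(f_2)$ equal the value of $\Theta$ on a Frobenius at $\p$, which lies in $\Theta(x'N_1)$. Thus
\[\Xi(\varphi(f_1))=\Xi(\varphi(f_2))\notin W.\]
By Proposition \ref{Prop:transport}, $\varphi(f_j)$ lies in a decomposition group above a rational prime $q_j\neq\ell$. Lemma \ref{Lem:separate} gives $q_1=q_2$, and this prime is unramified in $N'$ by the definition of $W$. The elements $\varphi(f_1)$ and $\varphi(f_2)$ have the same cyclotomic character. By Lemma \ref{Lem:compare}, $\varphi(x)$ and $\varphi(y)$ are conjugate in $G_\Q/N'$.

As $N'$ is arbitrary, they are conjugate in $G_\Q$. Theorem \ref{Thm:Ext} now provides $\Phi$.

\medskip
\emph{Step 2: $\Phi$ is injective.}
Its kernel $Z$ meets $P$ trivially. Let $N\subseteq G_K$ be small for $P$. The group $P\cap Z\cap N=1$ is a Sylow subgroup of $Z\cap N$, so $Z\cap N$ maps to zero in $A_N$. Since $[Z,N]\subseteq Z\cap N$, the group $Z$ acts trivially on $A_N$. Lemma \ref{Lem:faithful} gives $Z\subseteq N$. As $N$ is arbitrary, $Z=1$.

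\medskip
\emph{Step 3: each $x\in P$ is conjugate to $\varphi(x)$ in $G_\Q$.}
Let $N'$ be an open normal subgroup of $G_\Q$. Choose $N\subseteq G_K\cap N'$ small for $P$ with $\varphi(P\cap N)\subseteq N'$. By Lemma \ref{Lem:full} there is an $\ell$-Frobenius $f\in x(P\cap N)$ at a place $w$ whose residue characteristic $p$ is unramified in $N'$. By Step 2 and Theorem \ref{Thm:local}, $\Phi(D_w)$ lies in a decomposition group above $p$. So $f$ and $\varphi(f)$ both lie in decomposition groups above $p$, and they have the same cyclotomic character. By Lemma \ref{Lem:compare}, $x$ and $\varphi(x)$ are conjugate in $G_\Q/N'$. The claim follows by compactness.

\medskip
Step 3 shows that $\varphi$ preserves fusion in $G_\Q$. By Theorem \ref{Thm:Main}, with both base fields equal to $\Q$, it is conjugation by an element of $G_\Q$. \qed

\end{document}
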